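\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ve}{V_{\rm eff}}

\title{Inflation in Metric-Affine Quadratic Gravity\\ beyond the Heavy-Pseudoscalar Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textit{Metric-Affine} gravity with terms quadratic in the Ricci scalar and the Holst invariant, both of which couple non-minimally to a scalar field. The known single-field description of this theory keeps the gravitational pseudoscalar at its minimum. At strong non-minimal coupling that description fails as soon as the quadratic terms matter. We show that the theory remains single-field, along a different curve, which we find in closed form for arbitrary coupling functions and quadratic coefficients. For a quartic potential and a large linear Holst coupling the slow-roll problem is solved in elementary functions of one parameter. The valley terminates at a fold, which cuts slow roll short, so that either quadratic term can raise the spectral index from $0.965$ towards unity. With $55$ $e$-folds along the valley, the CMB+DESI range $n_s=0.9728\pm0.0029$ is reached with $r\simeq(4$--$6)\times10^{-4}$, without adding any operator to the action.
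\end{abstract}

\section{Introduction}

Inflation~\cite{Star,Guth,Linde82} explains the primordial perturbations as amplified quantum fluctuations~\cite{MC}, and their spectrum is now measured well enough to test the simplest plateau models. A joint analysis of Planck, ACT, SPT and BICEP/Keck gives $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI moves the spectral index to $0.9728\pm0.0029$~\cite{Balk}. The shift rests on a mild tension between the data sets, but it puts pressure on the value $n_s\simeq0.965$ of the Starobinsky and Higgs~\cite{BS} models.

The predictions of such models depend on whether the connection is independent of the metric~\cite{BD}. When it is, an $\cR^2$ term lowers $r$ and leaves $n_s$ unchanged at leading order in slow roll~\cite{EERW,AKLT}. An independent connection also admits a second curvature scalar, the Holst invariant $\tR$. Its coupling to the inflaton changes the kinetic term~\cite{Lang,Shap}, and together with quadratic terms it produces a dynamical pseudoscalar~\cite{BJ,PS,Salvio}.

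Gialamas and Tamvakis~\cite{GT} combined these ingredients in an action containing $\gamma\cR^2$, $\delta\tR^2$ and a non-minimally coupled scalar $\phi$. They reduced the two-field system to one field by placing the pseudoscalar $\sigma$ at its minimum $\sigma_0(\phi)$, and computed the observables numerically for $\gamma=10^6$ and $\delta=1$. For these values the pseudoscalar is heavy and neither coefficient affects the results. The largest spectral index they found was $0.9645$ for a linear Holst coupling and $0.9701$ for a cubic one. The same minimum line was later used in the presence of derivative couplings~\cite{KT}, and Weyl-invariant versions of the theory were studied in~\cite{GT2,KSZ}. Larger values of $n_s$ have been obtained from further ingredients, such as derivative couplings~\cite{KT}, regularized poles in the kinetic function~\cite{Rac,HHM} or Nieh--Yan-like terms~\cite{NY}.

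In this article we keep the action of~\cite{GT} and solve it at strong non-minimal coupling, in the regime where the quadratic terms matter and the pseudoscalar is light. We use the known idea that a strongly coupled scalar behaves as an auxiliary field. It underlies the relation between Higgs and $R^2$ inflation in metric gravity~\cite{KMR,Ema,HSY}, and it was applied to a Holst coupling at $\gamma=\delta=0$ in~\cite{Rac}. Here it leads to an explicit valley, different from $\sigma_0(\phi)$, and we prove that the full FRW equations follow this valley with an error $O(1/\xi)$, where $\xi$ is the non-minimal coupling to $\cR$. The valley can end at a fold, and then both $\gamma$ and $\delta$ raise $n_s$. That a premature end of plateau inflation raises $n_s$ is known from hybrid inflation and its $\alpha$-attractor versions~\cite{Hyb,KL,KLY}, where a waterfall field or a step is introduced for the purpose. In the present theory the curvature terms produce the fold and fix its position. To our knowledge the valley, its fold and the resulting predictions are new.

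Section~\ref{sec:frame} recalls the Einstein-frame action. Section~\ref{sec:valley} derives the valley for general couplings, and Section~\ref{sec:coup} specializes to those of~\cite{GT}. Section~\ref{sec:infl} establishes the single-field reduction and computes the observables, and Section~\ref{sec:concl} contains our conclusions. We set $M_P=1$ and use the mostly-plus signature.

\section{Framework}
\label{sec:frame}

The curvature of the independent connection defines the scalars $\cR=\cR_{\mu\nu}{}^{\mu\nu}$ and $\tR=(-g)^{-1/2}\epsilon^{\mu\nu\rho\sigma}\cR_{\mu\nu\rho\sigma}$. We consider
\be
S=\int\dd^4x\sqrt{-g}\left\{\frac{f(\phi)}{2}\cR+\frac{g(\phi)}{2}\tR+\frac{\gamma}{4}\cR^2+\frac{\delta}{4}\tR^2-\frac12(\nabla\phi)^2-V(\phi)\right\},
\label{action}
\ee
with $f,\gamma,\delta>0$ and $V\geq0$. The quadratic terms are linearized by auxiliary fields $\chi$ and $\zeta$, equal on shell to $\cR$ and $\tR$. These can be traded for
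\be
y=\frac{1}{f+\gamma\chi}>0\,,\qquad \sigma=\frac{g+\delta\zeta}{2(f+\gamma\chi)}\equiv\frac14\sinh\Big(\sqrt{2/3}\,s\Big)\,.
\label{ys}
\ee
It is shown in Section~4 of~\cite{GT}, where $y$ is called $\Omega^{-2}$, that eliminating the connection and passing to the Einstein frame gives
\begin{align}
S&=\int\dd^4x\sqrt{-g}\left\{\frac R2-\frac12(\nabla s)^2-\frac y2(\nabla\phi)^2-\cV\right\},\label{EF}\\
\cV&=Vy^2+\frac{(1-fy)^2}{4\gamma}+\frac{(2\sigma-gy)^2}{4\delta}=y^2\Big(V+\frac\gamma4\chi^2+\frac\delta4\zeta^2\Big).\label{cV}
\end{align}
This is our starting point. We keep the non-dynamical field $y$, so that the $(\nabla\phi)^4$ term generated by its elimination is included exactly.

Let $\psi=\sqrt\xi\,\phi$, and let a prime denote $\dd/\dd\psi$. By \textit{strong coupling} we mean $\xi\gg1$ with $\gamma$, $\delta$ and the functions $f(\psi)$, $g(\psi)$, $V(\psi)$ held fixed. Then $\xi$ appears only in the kinetic term $-y(\nabla\psi)^2/(2\xi)$.

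\section{The valley of quadratic \textit{Metric-Affine} theories}
\label{sec:valley}

Using $y\chi=(1-fy)/\gamma$ and $y\zeta=(2\sigma-gy)/\delta$, the derivatives of $\cV(\psi,\sigma,y)$ are
\be
\partial_y\cV=\frac y2\,(4V-f\chi-g\zeta)\,,\qquad
\partial_\psi\cV=\frac{y^2}{2}(2V'-f'\chi-g'\zeta)\,,\qquad
\partial_\sigma\cV=y\zeta\,.
\label{grad}
\ee
The first one vanishes at
\be
y=\frac{\delta f+2\gamma g\sigma}{Z}\,,\qquad Z\equiv\delta(f^2+4\gamma V)+\gamma g^2>0\,,
\label{y0}
\ee
and substituting this value defines the two-field potential $\Ve(\psi,\sigma)$. At this point
\be
y\chi=\frac{4\delta V+g^2-2fg\sigma}{Z}\,,\qquad
y\zeta=\partial_\sigma\Ve=\frac{2(f^2+4\gamma V)}{Z}\,(\sigma-\sigma_0)\,,
\label{dsig}
\ee
where $\sigma_0=fg/[2(f^2+4\gamma V)]$ is the minimum line of~\cite{GT}. It is the curve on which the Holst invariant vanishes.

At strong coupling, however, the field with small inertia is $\psi$, so it is the force on $\psi$ that must vanish. By~\eqref{grad}, the conditions $\partial_y\cV=\partial_\psi\cV=0$ are \textit{linear} in $\chi$ and $\zeta$ and contain neither $\gamma$ nor $\delta$. Wherever the Wronskian $W\equiv fg'-f'g$ is non-zero, their solution is
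\be
\chi_v=\frac{4Vg'-2V'g}{W}\,,\qquad \zeta_v=\frac{2V'f-4Vf'}{W}\,.
\label{curv}
\ee
Eqs.~\eqref{ys} and~\eqref{cV} then give the valley and the potential along it,
\be
\boxed{\;\sigma_v(\psi)=\frac{g+\delta\zeta_v}{2(f+\gamma\chi_v)}\,,\qquad
U(\psi)=\frac{4V+\gamma\chi_v^2+\delta\zeta_v^2}{4(f+\gamma\chi_v)^2}\;}
\label{valley}
\ee
with $y_v=1/(f+\gamma\chi_v)$. Since $\cV$ is stationary in $\psi$ and $y$, the slope along the valley is
\be
\frac{\dd U}{\dd\sigma}=y_v\zeta_v\,.
\label{slope}
\ee
Comparison with~\eqref{dsig} gives $\sigma_v-\sigma_0=Zy_v\zeta_v/[2(f^2+4\gamma V)]$. The two curves merge as $\gamma,\delta\to0$. Otherwise they meet only where $U$ is stationary.

To decide stability, insert~\eqref{y0} and~\eqref{dsig} in the second of Eqs.~\eqref{grad}. The result factorizes,
\be
\partial_\psi\Ve=\frac{yW}{2Z}\Big[g+\delta\zeta_v-2\sigma(f+\gamma\chi_v)\Big]=-\frac{yW}{y_vZ}\,(\sigma-\sigma_v)\,,
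\label{dpsi}
\ee
and one more derivative gives
\be
m^2\equiv\partial^2_\psi\Ve\big|_{\sigma=\sigma_v}=\frac{W\sigma_v'}{Z}\,.
\label{mass}
\ee
Thus, for arbitrary $f$, $g$, $V$, $\gamma$ and $\delta$, the curve~\eqref{valley} is a stable valley precisely where $y_v>0$ and $W\sigma_v'>0$. The physical mass of $\psi$ is $M_\psi^2=\xi m^2/y_v$. At a simple zero of $\sigma_v'$ the minimum merges with a maximum and disappears. We call such a point a \textit{fold}.

\section{Coupling to a scalar with a quartic potential}
\label{sec:coup}

We now take $f=1+\xi\phi^2$, $V=\lambda\phi^4/4$ and $g=\bar\xi\phi+\bar\xi'\phi^3$, as in~\cite{GT}, and begin with the linear case $\bar\xi'=0$. Define
\be
x=\psi^2\,,\quad \Lambda=\frac{\lambda}{\xi^2}\,,\quad b=\frac{\bar\xi}{\sqrt\xi}\,,\quad c=\gamma\Lambda\,,\quad d=\frac{2\delta\Lambda}{b^2}\,,
\ee
so that $f=1+x$, $g=b\psi$ and $V=\Lambda x^2/4$. We work at $\psi>0$, $b>0$ and assume $d<1$. Then $W=b(1-x)$ and
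\be
\chi_v=\frac{\Lambda x^2}{x-1}\,,\qquad \zeta_v=-\frac{2\Lambda\psi^3}{b(x-1)}\,,\qquad y_v=\frac{x-1}{(1+c)x^2-1}\,.
\ee
The shape of the valley depends on $\gamma$ and $\delta$ through one combination. Set
\be
z=(1-d)x\,,\qquad \kappa=\frac{1+c}{(1-d)^2}=\frac{1+\gamma\lambda/\xi^2}{\left[1-2\delta\lambda/(\xi\bar\xi^2)\right]^2}>1\,,
\label{kappa}
\ee
and introduce the polynomials
\be
A=\kappa z^2-2z+1\,,\qquad B=\kappa z^2-1\,,\qquad \Delta=(z-1)^3+(\kappa-1)z^2(z-3)\,.
\ee
Eq.~\eqref{valley} becomes
\be
\sigma_v=\frac{b}{2\sqrt{1-d}}\,\frac{\sqrt z\,(z-1)}{B}\,,\qquad U=\frac{1}{4(\gamma+\xi^2/\lambda)}\,\frac{\kappa z^2A}{B^2}\,.
\label{lin}
\ee
Differentiating, we find
\be
\frac{\dd\ln\sigma_v}{\dd z}=-\frac{\Delta}{2z(z-1)B}\,,\qquad
\frac{\dd\ln U}{\dd z}=\frac{2\Delta}{zAB}\,,\qquad
\frac{\dd\ln U}{\dd\ln\sigma}=-\frac{4(z-1)}{A}\,,
\label{logs}
\ee
in agreement with~\eqref{slope}. Eq.~\eqref{mass} gives $m^2=b^2(x-1)\Delta/(2B^2Z)$.

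The polynomial $\Delta$ is negative for $0<z\leq1$ and positive for $z\geq3$. In between it vanishes at
\be
\kappa-1=\frac{(z_f-1)^3}{z_f^2(3-z_f)}\,.
\label{fold}
\ee
The right-hand side increases from $0$ to $\infty$ on $(1,3)$, since its logarithmic derivative $3/(z_f-1)-2/z_f+1/(3-z_f)$ is positive. Hence \textit{there is exactly one fold for every} $\kappa>1$. The part of the curve with $\sigma_v>0$ has three branches.
\begin{itemize}
\item For $z>z_f$ it is a stable valley, with a plateau at large $z$. As the system rolls down, $\sigma$ grows to a finite value $\sigma_f=\sigma_v(z_f)$.
\item For $1<z<z_f$ it is a ridge, which meets the valley at $\sigma_f$.
\item For $0<z<\kappa^{-1/2}$ it is a second stable valley, which covers all $\sigma>0$ and ends at the vacuum. Here $0<A<2(1-z)$, so that $\dd\ln U/\dd\ln\sigma>2$.
\end{itemize}
The line $\sigma_0$ shows none of this structure. It is independent of $\delta$, and it decreases monotonically for all $x>1$, because
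\be
\frac{\dd\ln\sigma_0}{\dd x}=-\frac{(1+x)^2(x-1)+cx^2(x+3)}{2x(1+x)\left[(1+x)^2+cx^2\right]}\,.
\label{s0}
\ee

It is useful to compare the mass $M_s$ of the pseudoscalar on the line $\sigma_0$ with the mass of $\psi$ in the valley. For $z\gg1$ and $16\sigma^2\gg1$, with $H^2\simeq U/3$,
\be
\frac{M_s^2}{H^2}\simeq\frac{8}{2c+d(1+c)x}\,,\qquad
\frac{M_\psi^2}{H^2}\simeq\frac{12\,\xi\,(1+c)(1-d)}{2c+d(1+c)x}\,.
\label{masses}
\ee
The parameters of~\cite{GT} have $c\lesssim10^{-3}$ and a heavy pseudoscalar, so their reduction is justified. For $c\gtrsim1$ or $d\gtrsim1/x$ the pseudoscalar is no longer heavy, but at large $\xi$ the field $\psi$ is.

The cubic case $g=b_3\psi^3$, with $b_3=\bar\xi'/\xi^{3/2}$, follows in the same way from $W=b_3x(x+3)$:
\be
\sigma_v=\frac{b_3\psi\,(x^2+3x+2\delta\Lambda/b_3^2)}{2\left[(1+c)x^2+4x+3\right]}\,.
\ee
For $\delta\to0$ the sign of $\sigma_v'$ is that of $(x+3)^3+cx^2(x-3)$. The minimum of $(x+3)^3/[x^2(3-x)]$ on $(0,3)$ is $27$, attained at $x=3/2$, so this valley breaks when $\gamma\lambda>27\xi^2$. By contrast, for the even couplings $g=g_0+g_2\psi^2$ with $g_0\neq g_2$, usual in Higgs inflation~\cite{Lang,Shap}, both $\chi_v$ and $\zeta_v$ are proportional to $x$. Then $\sigma_v$ is a ratio of linear functions of $x$ and there is no fold. We compute the observables only for the linear case.

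\section{Inflation}
\label{sec:infl}

We first show that the full equations of motion follow the valley, and then derive the predictions.

\subsection{Single-field inflation}
\label{sec:single}

The argument of this subsection holds for arbitrary smooth $f$, $g$ and $V$. In a flat FRW background put $\mu=\xi^{-1/2}$, $v=\dot s$ and $p=\mu y\dot\psi$, and define
\be
\cH(\psi,p,s)=\min_{y>0}\left(\frac{p^2}{2y}+\cV\right).
\ee
The minimization imposes the equation of motion of $y$. The bracket is strictly convex in $y$, so near the valley $\cH$ is smooth, even in $p$ and equal to $\Ve$ at $p=0$. It does not depend on $\mu$. With subscripts denoting partial derivatives, the exact equations following from~\eqref{EF} are
\be
\mu\dot\psi=\cH_p\,,\qquad \mu(\dot p+3Hp)=-\cH_\psi\,,\qquad \dot v+3Hv=-\cH_s\,,\qquad 3H^2=\tfrac12v^2+\cH\,.
\label{full}
\ee
On a stable piece of the valley $\sigma_v'\neq0$, so we can regard $\psi_v$, $y_v$, $m^2$ and $U$ as functions of $s$. We compare~\eqref{full} with the single-field system
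\be
\dot v+3H_0v=-U_s\,,\qquad 3H_0^2=\tfrac12v^2+U(s)\,.
\label{red}
\ee
Fix a solution $\bar s(t)$ of~\eqref{red} on an interval $0\leq t\leq T$ on which $y_v$, $m^2$ and $U$ are positive. Let $\mathcal{X}=v\,\partial_s-(3H_0v+U_s)\partial_v$ be the time derivative along~\eqref{red}, and define
\be
P(s,v)=y_v\,v\,\frac{\dd\psi_v}{\dd s}\,,\qquad
Q(s,v)=-\frac{1}{m^2}\Big(\mathcal{X}P+3H_0P+\tfrac12\cH_{\psi pp}P^2\Big),
\ee
where $\cH_{\psi pp}$ is evaluated at $(\psi_v,0,s)$. Write a solution of~\eqref{full} as
\be
\psi=\psi_v(s)+\mu^2Q+q\,,\qquad p=\mu P+\varpi\,,\qquad \varrho\equiv|q|+|\varpi|\,,
\ee
and start it with the same $s$ and $v$ as $\bar s$, and with $\varrho(0)=O(\mu^2)$.

Suppose for the moment that $\varrho\leq\mu$ and that $(s,v)$ lies in a fixed small compact neighbourhood of the reduced orbit. All the estimates below are then uniform in $\mu$. We have $\psi-\psi_v=O(\mu^2+\varrho)$ and $p=O(\mu)$. Taylor expansion about the valley, where $\cH_\psi=0$ and $\cH_s=U_s$, gives
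\begin{align}
H&=H_0+O(\mu^2)\,,& \cH_p&=p/y_v+O(\mu^3+\mu\varrho)\,,\nonumber\\
\cH_s&=U_s+O(\mu^2+\varrho)\,,& \cH_\psi&=m^2(\psi-\psi_v)+\tfrac12\mu^2\cH_{\psi pp}P^2+O(\mu^3+\mu\varrho)\,.
\label{taylor}
\end{align}
In particular $\dot P=\mathcal{X}P+O(\mu^2+\varrho)$ and $\dot Q=O(1)$. Insert these expressions in the first two of Eqs.~\eqref{full}. The definition of $P$ cancels the terms of order $\mu$, and that of $Q$ cancels those of order $\mu^2$, leaving
\be
\dot q=\frac{\varpi}{\mu y_v}+O(\mu^2+\varrho)\,,\qquad \dot\varpi=-\frac{m^2q}{\mu}+O(\mu^2+\varrho)\,.
\ee
The quantity $I=\varpi^2/y_v+m^2q^2$ is bounded above and below by positive multiples of $\varrho^2$, and the terms proportional to $1/\mu$ cancel in its derivative. Therefore $\dot I\leq K(I+\mu^4)$, with $K$ independent of $\mu$, and
\be
I(t)\leq\big(I(0)+\mu^4\big)e^{KT}\,,\qquad\text{so that}\qquad \varrho=O(\mu^2)\,.
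\ee
By~\eqref{taylor}, $(s,v)$ then obeys~\eqref{red} up to a source of order $\mu^2$, and Gronwall's inequality bounds its distance from the reduced solution by $O(\mu^2)$. For small $\mu$ these bounds are strictly stronger than the two suppositions, which therefore hold on all of $[0,T]$ by continuity. We conclude that
\be
|s-\bar s|+|\dot s-\dot{\bar s}|+|\psi-\psi_v(s)|=O(1/\xi)\qquad\text{for }0\leq t\leq T\,.
\label{error}
\ee
No slow-roll approximation has been made, and $\gamma$ and $\delta$ are unrestricted. The interval may extend to any fixed point before the fold, although the constant in~\eqref{error} depends on that point.

Other initial data in the same well add fast oscillations of $\psi$. Their action $\oint p\,\dd\psi$ redshifts as $a^{-3}$ by adiabatic invariance~\cite{Arnold}. For the perturbations, $M_\psi^2/H^2=O(\xi)$ allows the usual tree-level elimination of a heavy field~\cite{Ach}. The fields $\psi$ and $y$ are displaced from a non-degenerate minimum of $\cV$ by $O(1/\xi)$, which affects the action only at second order. Hence
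\be
\mathcal{L}=\frac R2-\frac12\left[1+\frac{y_v}{\xi}\Big(\frac{\dd\psi_v}{\dd s}\Big)^2\right](\nabla s)^2-U(s)+O(\xi^{-2})\,,
\label{Leff}
\ee
and the speed of sound is $1+O(\xi^{-2})$.

For the linear coupling there is also a simple statement at any finite $\xi$, within slow roll. For $z>z_f$ we have $\zeta_v<0$ and hence $\sigma_v<\sigma_0$, and both curves decrease with $\psi$ by~\eqref{logs} and~\eqref{s0}. On $\sigma=\sigma_0$, Eqs.~\eqref{dsig} and~\eqref{dpsi} give $\dot\sigma=0$ and $\dot\psi<0$. On $\sigma=\sigma_v$ they give $\dot\psi=0$ and $\dot\sigma>0$. The slow-roll flow thus enters the strip between the two curves through both edges, and stays in it until $z=z_f$.

\subsection{Inflationary observables}
\label{sec:obs}

We now apply~\eqref{red} to the valley $z>z_f$ of~\eqref{lin}, at first order in slow roll. Let $N$ be the number of $e$-folds remaining along this valley, and put
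\be
Y=\frac{A}{z-1}\,,\qquad E=\kappa z^2-2\kappa z+1\,,\qquad \frac{\dd Y}{\dd z}=\frac{E}{(z-1)^2}\,.
\ee
From~\eqref{ys}, $(\dd\ln\sigma/\dd s)^2=2\Theta/3$ with $\Theta=1+1/(16\sigma^2)$. Eq.~\eqref{logs} then gives
\be
\epsilon=\frac12\Big(\frac{U_s}{U}\Big)^2=\frac{16\,\Theta}{3Y^2}\,,\qquad
\frac{\dd N}{\dd z}=\frac{3}{16\,\Theta}\,\frac{\Delta A}{z(z-1)^2B}\,.
\label{eps}
\ee
These expressions hold for any $b$. From here on we take the Holst coupling large enough that $\Theta\simeq1$ after the pivot scale exits at $z_\star$, which requires $b^2\gg(1-d)\kappa^2z_\star/4$. This is the regime in which the predictions of~\cite{GT} were seen to become independent of $\bar\xi$.

Slow roll ends at a point $z_e$, either because $\epsilon$ reaches unity or because the valley terminates. Eliminating $\kappa$ by~\eqref{fold}, we find at the fold
\be
E=\frac{2(z_f-1)^2}{z_f(3-z_f)}>0\,,\qquad \epsilon=\frac43\Big(\frac{3-z_f}{z_f-1}\Big)^2.
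\ee
Since $E$ increases for $z>1$, $\epsilon$ grows monotonically as the system descends. The fold comes first if $z_f>9-4\sqrt3$, that is, if
\be
\kappa>\kappa_c\simeq1.309\,,
\ee
and then $z_e=z_f$. For $\kappa\leq\kappa_c$, $z_e$ is the larger root of $Y=4/\sqrt3$, which decreases with $\kappa$. Thus $z_e$ is continuous in $\kappa$ and never smaller than $9-4\sqrt3\simeq2.07$.

The number of $e$-folds follows from the partial fraction decomposition
\be
\frac{\Delta A}{z(z-1)^2B}=\kappa+\frac1z+\frac{5-\kappa}{z-1}-\frac{2(\kappa-1)}{(z-1)^2}-\frac{8\kappa z}{\kappa z^2-1}\,,
\ee
which integrates to
\be
N=\frac{3}{16}\left[\kappa z+\ln z+(5-\kappa)\ln(z-1)+\frac{2(\kappa-1)}{z-1}-4\ln(\kappa z^2-1)\right]_{z_e}^{z_\star}.
\label{N}
\ee
Eq.~\eqref{eps} also gives $\dd Y/\dd N=16\Phi/3$, where $\Phi\equiv zBE/(\Delta A)$. Using $r=16\epsilon$ and $n_s-1=-2\epsilon+\dd\ln\epsilon/\dd N$, we obtain at $z=z_\star$
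\be
\boxed{\;r=\frac{256}{3}\frac{(z-1)^2}{A^2}\,,\qquad n_s=1-\frac r8-2\,\Phi\,\sqrt{\frac r3}\;}
\label{obs}
\ee
The amplitude $A_s=U/(24\pi^2\epsilon)$ fixes
\be
\gamma+\frac{\xi^2}{\lambda}=\frac{\kappa z^2A}{6\pi^2A_s\,r\,B^2}\,.
\label{norm}
\ee
At given $N$, therefore, $n_s$ and $r$ depend on the five couplings only through $\kappa$.

Two bounds hold for all $\kappa$. Expanding the polynomials gives
\be
zBE-\Delta A=(z-1)^3(3z-1)+(\kappa-1)z^2\left[(\kappa-1)z^2+2(z-1)(2z-3)\right],
\ee
which is positive for $z\geq z_e>3/2$. Hence $\Phi>1$ and, on integrating $\dd Y/\dd N$, $Y>16N/3$. It follows that
\be
r<\frac{3}{N^2}\,,\qquad r<\frac34(1-n_s)^2\,.
\label{bounds}
\ee
Both constants are optimal, since $\Phi\to1$ as $N\to\infty$ at fixed $\kappa$. In that limit the model is an $\alpha$-attractor~\cite{KLR} with $\alpha=1/4$.

In the opposite limit, $\kappa\to\infty$ at fixed $N$, we have $z_f\to3$ and $u\equiv z_\star-z_f\to0$. To leading order $\Delta=9\kappa u$, $A=B=9\kappa$ and $E=3\kappa$. Then $N=9\kappa u^2/128$ and $\Phi=1/u$, so that
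\be
1-n_s\simeq\frac{4\sqrt2}{9\sqrt{\kappa N}}\,,\qquad r\simeq\frac{1024}{243\,\kappa^2}\simeq27N^2(1-n_s)^4\,.
\label{large}
\ee
By continuity in $\kappa$, \textit{every spectral index between its value at $\kappa=1$ and unity is attained}. According to~\eqref{kappa}, either $\gamma$ or $\delta$ suffices for this. The independence of $n_s$ from the $\cR^2$ term in Palatini models~\cite{EERW}, and from the $\tR^2$ term along the line $\sigma_0$~\cite{GT}, does not extend to this regime. The quartic law~\eqref{large} also differs from the relation $r\simeq3\alpha(1-n_s)^2$ that holds on the plateau of hybrid and waterfall-modulated attractors~\cite{KL,KLY}.

The numerical results of~\cite{GT} provide a check at $\kappa\to1$. For $\gamma,\delta\to0$ the potential~\eqref{cV} enforces $y=1/f$ and $\sigma=g/(2f)$, so~\eqref{Leff} is exact for every $\xi$. Its $1/\xi$ term replaces $Y^2$ by $(z-1)^2+2z(z+1)/(3\xi)$ in $\epsilon$, and adds $(z_\star-z_e)/(8\xi)$ to $N$. For $\xi=0.1$, $1$ and $10$, at the $e$-fold numbers of Table~2 of~\cite{GT}, we find $10^3r=6.61$, $1.48$ and $0.952$. The values listed there are $6.72$, $1.50$ and $0.966$. The agreement is within $2\%$, and the spectral indices agree to better than $10^{-3}$.\footnote{The single-field kinetic function printed in~\cite{GT} has a prefactor $12$ where substitution of $\sigma_0$ gives $6$. The tabulated results agree with $6$.}

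\begin{table}[t]
\centering
\caption{Values of the closed expressions~\eqref{N}--\eqref{norm} for $N=55$ and $A_s=2.1\times10^{-9}$.}
\label{tab}
\medskip
\begin{tabular}{cccccc}
\hline\hline
$\kappa$ & $z_e$ & $z_\star$ & $n_s$ & $10^4\,r$ & $10^{-10}(\gamma+\xi^2/\lambda)$\\
\hline
1 & 3.309 & 309.2 & 0.9649 & 8.98 & 0.89\\
5 & 2.812 & 66.79 & 0.9676 & 7.51 & 1.06\\
10 & 2.909 & 36.37 & 0.9702 & 6.17 & 1.30\\
15 & 2.940 & 26.11 & 0.9723 & 5.20 & 1.54\\
20 & 2.955 & 20.93 & 0.9741 & 4.46 & 1.80\\
25 & 2.964 & 17.78 & 0.9756 & 3.88 & 2.06\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab} gives the predictions for $N=55$, close to the value for instantaneous reheating~\cite{GT}. The previously known case $\kappa=1$ lies $2.7$ standard deviations below the CMB+DESI value of~\cite{Balk}. The entries with $10\leq\kappa\leq25$ lie within one standard deviation of it, while $\kappa\simeq5$ matches the CMB data alone. As an example, $\kappa\simeq15$ and the observed amplitude follow from
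\be
\lambda=10^{-2}\,,\qquad \xi=3.2\times10^3\,,\qquad \bar\xi=3\times10^4\,,\qquad \gamma=1.44\times10^{10}\,,\qquad\delta=1\,.
\ee
At the pivot scale this point has $\Theta-1<10^{-2}$ and $M_\psi^2/H^2\simeq2\times10^4$, and the $1/\xi$ term in~\eqref{Leff} is of order $10^{-5}$. The pseudoscalar mass in~\eqref{masses} is only $M_s^2\simeq0.3H^2$.

\subsection{The end of inflation}

Three facts about the exit follow directly from Section~\ref{sec:coup}. For $\sigma>\sigma_f$ the only stationary point of $\Ve$ in $\psi>0$ is the lower valley, and by~\eqref{dpsi} the force points towards it. Along that valley $\epsilon=(\Theta/3)(\dd\ln U/\dd\ln\sigma)^2>4/3$, so it supports no second slow-roll stage. Finally, $U\geq U(z_f)$ on the upper valley, so the system cannot return there once its energy density has dropped below $U(z_f)$.

The duration of the fall is not covered by~\eqref{error}, and for it we have only an estimate. Near the fold the displacement $q$ of $\psi$ obeys $\mu^2\ddot q\simeq-a_1t-a_2q^2$, with positive constants $a_1$ and $a_2$. This is the first Painlev\'e equation, as is generic for such a passage~\cite{LY}, and rescaling it gives a delay proportional to $\xi^{-2/5}$. The field then oscillates about the lower valley, with an action that decays as $a^{-3}$. For $\delta\to0$ and large $\kappa$ we have $y=2\sigma/(b\psi)$, and at $\sigma\simeq\sigma_f$ the potential is $\Ve\simeq(1-y)^2/(4\gamma)$ for $y\gg1/\kappa$. The action at energy density $\rho$ is therefore proportional to $\int\dd y\,y^{-3/2}\sqrt{4\gamma\rho-(1-y)^2}$. This is of order $\ln\kappa$ at the height of the fold and of order one at half that height, so the drop takes roughly $\frac13\ln\ln\kappa$ $e$-folds.

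We accordingly expect the exit, together with the corrections to slow roll just before it, to shift $N$ by about one unit or less. Like the uncertainty in reheating, this affects only the value of $N$ at which~\eqref{N}--\eqref{norm} are evaluated. At $\kappa=15$ one $e$-fold changes $n_s$ by $4\times10^{-4}$, whereas the quadratic terms raise it by $7\times10^{-3}$.

\section{Conclusions}
\label{sec:concl}

We have extended the single-field description of quadratic \textit{Metric-Affine} gravity with a non-minimally coupled scalar to the regime in which the quadratic terms affect inflation. At strong coupling the heavy field is the fundamental scalar, and the inflaton is the gravitational pseudoscalar. The valley conditions are linear in the two curvature invariants. This gives the trajectory, the potential and the stability criterion in closed form for arbitrary couplings, Eqs.~\eqref{valley} and~\eqref{mass}. The full FRW equations follow any compact stable piece of this valley with an error $O(1/\xi)$, and the minimum line of~\cite{GT} is recovered as $\gamma,\delta\to0$.

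For a quartic potential and a large linear Holst coupling, with $2\delta\lambda<\xi\bar\xi^2$, the slow-roll predictions are the elementary expressions~\eqref{N} and~\eqref{obs}. They depend on the single parameter $\kappa$ and obey the bounds~\eqref{bounds}. For $\kappa>1.309$ slow roll ends at a fold of the valley. The spectral index, which in~\cite{GT} saturated near $0.965$ for this coupling, covers the whole interval from that value to unity. At $N=55$ it agrees with the CMB+DESI determination for $\kappa\simeq10$--$25$, with $r\simeq(4$--$6)\times10^{-4}$. A detection of $r$ above $3/N^2\simeq10^{-3}$ would exclude this regime for every $\kappa$.

The duration of the exit has been estimated rather than proved, and we have not studied particle production during the fall or the subsequent reheating. These are needed to fix $N$ precisely.

\end{document}
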